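# The Exact Degree of the Multiplicity Polynomials for Symmetrizable Kac-Moody Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Replace a simple edge of a symmetrizable Dynkin diagram by a path of length $n$. We prove that the multiplicity of a weight or root of depth $d$ along the path is given by one polynomial for all $n\ge 0$. For a dominant weight the degree is exactly $d$, $d-1$ or $\lfloor d/2\rfloor$, according to a criterion read from the diagram, and we determine the leading coefficient. When several edges are stretched, the leading form is a sum over spanning trees. The multiplicities of dominant weights with fixed labels that have no depth grow at least exponentially.

## Introduction

Each classical family of finite or affine Dynkin diagrams arises from one diagram by lengthening a chain of simple edges. The same operation applies to any symmetrizable diagram, and it usually produces Kac-Moody algebras of indefinite type. Weights $\lambda$ and $\mu$ whose labels vanish inside the chain make sense throughout such a family, so one can ask how the multiplicity of $\mu$ in the integrable module $L(\lambda)$ depends on the length $n$ of the chain. If all simple roots of the chain have the same coefficient $d$ in $\lambda-\mu$, then $d$ is called the *depth*.

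Benkart and Kass [BK] conjectured that these multiplicities behave polynomially in the untwisted classical affine families. For $A_r^{(1)}$, depths at most 2 were treated in [BKM]. Benkart, Kang, Lee, Misra and Shin [BKLMS, Theorem 3.4] then obtained a polynomial of degree at most $d$, for ranks above a bound involving the level, and asked about more general sequences of algebras. The other classical families were studied in [BKLS]. The two strongest later results known to us go in different directions. Kwon and Oh [KO] proved for $A_r^{(1)}$ that the degree equals $d$, and expressed the leading coefficient through a Kostka number. Webster [W] allowed any symmetrizable diagram and several chains. He proved that, for sufficiently long chains, the weight multiplicity is a polynomial whose degree in each length is at most the corresponding depth.

In this paper we determine the degree and the leading term for every symmetrizable diagram, and we remove the requirement that the chains be long. The polynomial is valid for all $n$, including $n=0$, where the chain is contracted to a vertex (Theorem 2.10). To describe its degree for a dominant weight $\mu$ of $L(\lambda)$, cut the chain in the support of $\lambda-\mu$. Then (Theorem 5.3)

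$$
\text{degree}=\begin{cases} d&\text{if $\lambda$ is nonzero on every component,}\\ d-1&\text{if $\lambda$ vanishes on a component and $\mu$ does not,}\\ \lfloor d/2\rfloor&\text{if $\lambda$ and $\mu$ both vanish on a component.}\end{cases}
$$

Thus the equality of degree and depth found in type $A$ fails in general, in exactly two ways. This is a case of our main result, Theorem 5.1, which treats root multiplicities and any number of chains. We also show that the depth hypothesis is necessary: for dominant weights with fixed labels, its failure forces exponential growth (Theorem 4.2).

The argument runs as follows. As in [FF] and [BKLMS], we regard weights as roots of a larger algebra. We write the denominator of that algebra in terms of Koike's universal characters [Ko]. Stable Weyl-Kac formulas of this kind were obtained by Pakharev [P] and Motorin [M] in Deligne's category. What we need in addition is that the stable denominator specializes correctly in *every* rank, and we prove this with the Casimir argument from Kac's proof of the character formula. Restriction to the type $A$ subalgebra of the chain, a device used in [W], then reduces the degree to deciding whether certain explicit vectors are roots. We decide this by induction on the depth.

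In particular, we obtain the exact degree in all seven classical affine families, twisted and untwisted (Corollary 5.4). The case $A_r^{(1)}$ of that corollary is the theorem of Kwon and Oh.

## §1. Stretched diagrams and the depth

Let $(a_{i,j})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix with Dynkin diagram $\Gamma$. We use the notation of [K]: simple roots $\alpha_i$, coroots $h_i$ with $\alpha_j(h_i)=a_{i,j}$, reflections $s_i$, Weyl group $W$, invariant form $(\,|\,)$, and $Q_+=\sum \mathbf Z_{\ge0}\alpha_i$. The *labels* of a weight $\lambda$ are the numbers $\lambda(h_i)$, and $\rho$ has all labels 1. A weight *vanishes* on a set of vertices if its labels there are zero. For $\gamma=\sum k_i\alpha_i$, put

$$b_i(\gamma)=-\gamma(h_i)=-2k_i+\sum_{j\ne i}|a_{i,j}|k_j. \tag{1.1}$$

We use three standard facts.

**(F1)** Roots lie in $\pm Q_+$ and have connected support. The multiplicity $\operatorname{mult}\gamma$ is $W$-invariant and can be computed in any subdiagram containing the support of $\gamma$. If $0\neq\gamma\in Q_+$ has connected support and all $b_i(\gamma)\ge0$, then $W\gamma$ consists of positive imaginary roots [K, Chaps. 1, 3, 5].

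**(F2)** Let $S$ be a finite connected diagram that is not of finite type. If real numbers $k_j\ge0$ satisfy $\sum_{j\in S}a_{i,j}k_j\ge0$ for all $i\in S$, then all these sums are zero [K, Theorem 4.3].

**(F3)** Integrable highest weight modules are irreducible. Writing $X^\gamma$ for a formal exponential, we have [K, §10.4]

$$\prod_{\alpha>0}(1-X^\alpha)^{\operatorname{mult}\alpha}=\sum_{w\in W}\operatorname{sgn}(w)X^{\rho-w\rho}. \tag{1.2}$$

An edge $e=\{u,v\}$ is *simple* if $a_{u,v}=a_{v,u}=-1$. Given such an edge, set $I'=I\setminus\{u,v\}$. For $n\ge0$, the diagram $\Gamma(n)$ consists of $I'$ and a chain $0,1,\dots,n$ of type $A_{n+1}$, joined by

$$a_{i,j}=\delta_{i,0}a_{u,j}+\delta_{i,n}a_{v,j},\qquad a_{j,i}=\delta_{i,0}a_{j,u}+\delta_{i,n}a_{j,v}\qquad(0\le i\le n,\ j\in I').$$

It is symmetrizable. We have $\Gamma(1)=\Gamma$, while $\Gamma(0)$ is the contraction of $e$.

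We say that $\beta=\sum k_i\alpha_i\in Q_+$ has *depth $d$ along $e$* if $k_u=k_v=d$. In that case put

$$\beta(n)=\sum_{j\in I'}k_j\alpha_j+d(\alpha_0+\dots+\alpha_n).$$

For a dominant integral weight $\lambda$, let $\lambda(n)$ have the labels of $\lambda$ on $I'$ and the label $\delta_{i,0}\lambda(h_u)+\delta_{i,n}\lambda(h_v)$ at the chain vertex $i$. If $\mu=\lambda-\beta$, put $\mu(n)=\lambda(n)-\beta(n)$. Its labels arise from those of $\mu$ by the same rule. The pairs of weights considered in [BKLMS] are of this form, with $d=d_\lambda(\mu)$, by formula (1.20) there.

If $\beta$ has depth $d_e$ along each edge $e$ of a set $E$ of simple edges, we define $\Gamma(\mathbf n)$, $\beta(\mathbf n)$, $\lambda(\mathbf n)$ and $\mu(\mathbf n)$ in the same way for $\mathbf n=(n_e)\in\mathbf Z_{\ge1}^E$.

**Lemma 1.3.** (a) *Let $\widehat\Gamma=\Gamma\cup\{*\}$ be symmetrizable, and let $\lambda(h_i)=-a_{i,*}$ for $i\in I$. Then $\dim L(\lambda)_{\lambda-\beta}=\operatorname{mult}(\alpha_*+\beta)$ for $\beta\in Q_+$.*

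(b) *Suppose $\gamma',\gamma''\in Q_+$ have disjoint supports joined by exactly one edge. If that edge is simple and both its ends have coefficient 1, then $\operatorname{mult}(\gamma'+\gamma'')=\operatorname{mult}\gamma'\cdot\operatorname{mult}\gamma''$.*

*Proof.* The root spaces for the roots $-\alpha_*-\beta$ form an integrable module over the algebra of $\Gamma$, generated by the highest weight vector $f_*$. So (a) follows from (F3).

For (b), restrict to the support of $\gamma'+\gamma''$ and apply (a) at the end $v$ of the edge that lies in the support of $\gamma''$. The module is a tensor product, so $\operatorname{mult}(\gamma'+\gamma'')=\operatorname{mult}(\gamma'+\alpha_v)\operatorname{mult}\gamma''$. Finally, $s_v(\gamma'+\alpha_v)=\gamma'$. $\square$

Every dominant integral $\lambda$ occurs in (a). Choose $\kappa$ so that all $\kappa(\alpha_i|\alpha_i)$ are integers $\ge3$, and set

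$$a_{i,*}=-\lambda(h_i),\qquad a_{*,i}=-\kappa(\alpha_i|\alpha_i)\lambda(h_i). \tag{1.4}$$

This extension is symmetrizable and commutes with stretching. If $\mu=\lambda-\beta\ne\lambda$ is a weight of $L(\lambda)$, then $\widehat\beta=\alpha_*+\beta$ has connected support, and

$$b_i(\widehat\beta)=\mu(h_i)\quad(i\in I),\qquad b_*(\widehat\beta)>0. \tag{1.5}$$

By (F1), a dominant $\mu(n)$ that is a weight of $L(\lambda(n))$ for one $n\geq1$ is therefore a weight for all $n\geq1$.

## §2. The universal denominator $\mathcal D$

Let $R=\mathbf Q[p_m: m\in\mathbf Z\setminus\{0\}]$. For $N\ge0$, the specialization $f(x_1,\dots,x_N)$ of $f\in R$ is defined by $p_m\mapsto\sum_a x_a^m$. Write $s$ and $\bar s$ for Schur functions in the power sums $p_1,p_2,\dots$ and $p_{-1},p_{-2},\dots$ respectively. For partitions $\pi,\sigma$, put

$$s_{\pi,\sigma}=\sum_\zeta(-1)^{|\zeta|}s_{\pi/\zeta}\,\bar s_{\sigma/\zeta'}, \tag{2.1}$$

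where $\zeta'$ is the conjugate of $\zeta$. These elements form a basis of $R$. For $N\ge\ell(\pi)+\ell(\sigma)$, the element $s_{\pi,\sigma}$ specializes to the irreducible character of $GL_N$ with highest weight $(\pi_1,\pi_2,\dots,0,\dots,-\sigma_2,-\sigma_1)$ [Ko, §2]. Linear independence of these characters gives:

**Lemma 2.2.** *A polynomial in $N$ with coefficients in $R$ whose specialization to $N$ variables vanishes for all large $N$ is zero.*

Fix a simple edge $\{u,v\}$ and normalize $(\alpha_u|\alpha_u)=2$. For $j\in I'$ put $g_j=-a_{u,j}$ and $g'_j=-a_{v,j}$. Let $N=n+2$. We realize the simple roots of $\Gamma(n)$ in the lattice with basis $\epsilon_0,\dots,\epsilon_{n+1}$, $\tau_j$ $(j\in I')$ by

$$\alpha_i=\epsilon_{i+1}-\epsilon_i\quad(0\le i\le n),\qquad \alpha_j=\tau_j+g_j\epsilon_0-g'_j\epsilon_{n+1}\quad(j\in I').$$

The $\epsilon_a$ are orthonormal and orthogonal to the $\tau_j$, and $(\tau_i|\tau_j)=(\alpha_i|\alpha_j)-g_ig_j-g'_ig'_j$ is independent of $n$.

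For $k=(k_j)_{j\in I'}$ write $g(k)=\sum k_jg_j$ and $g'(k)=\sum k_jg_j'$. A vector $\gamma=\sum k_j\tau_j+\sum c_a\epsilon_a$ lies in the root lattice exactly when $\sum c_a=g(k)-g'(k)$. Its coefficient at the chain vertex $i$ is then

$$g(k)-(c_0+\dots+c_i). \tag{2.3}$$

Write $X^\gamma=t^kx^c$. The left side of (1.2) for $\Gamma(n)$ is $V\mathcal D_n$, where $V=\prod_{0\le a<b\le n+1}(1-x_b/x_a)$ and $\mathcal D_n$ is the product over the positive roots with $k\ne0$.

**Proposition 2.4.** *There is a series $\mathcal D\in R[[t_j:j\in I']]$ such that $\mathcal D_n=\mathcal D(x_0,\dots,x_{n+1})$ for every $n\ge0$.*

*Proof.* We first construct $\mathcal D$ from the large ranks. The elements $w$ with $w^{-1}\alpha_i>0$ for $0\le i\le n$ form a set $W^1$ of coset representatives for the symmetric group $\langle s_0,\dots,s_n\rangle$. For $w\in W^1$ write $X^{\rho-w\rho}=t^kx^c$. Then $c$ is weakly decreasing, because $c_{i+1}-c_i=(\rho-w\rho)(h_i)\le0$. Summing (1.2) over each coset by Weyl's formula gives

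$$\mathcal D_n=\sum_{w\in W^1}\operatorname{sgn}(w)\,t^k\chi_c(x), \tag{2.5}$$

where $\chi_c$ is the irreducible character of $GL_N$ with highest weight $c$.

Fix $k$ and let $h=\sum k_j$. The vector $\rho-w\rho$ is the sum of the $\ell(w)$ positive roots made negative by $w^{-1}$, and none of them is supported on the chain. Hence every $w$ contributing to $t^k$ has $\ell(w)\le h$. Each connected component of the set of vertices used in a reduced word for $w$ meets $I'$, since otherwise $w$ would have a left descent in the chain. So $w$ uses no chain vertex $i$ with $h\le i\le n-h$.

For $n>2h$ the remaining subdiagram is independent of $n$. The contributing elements $w$ are therefore independent of $n$. Each $\chi_c$ is the specialization of a fixed $s_{\pi,\sigma}$, and by (2.3)

$$|\pi|=g(k),\qquad|\sigma|=g'(k). \tag{2.6}$$

This defines $\mathcal D$. It has constant term 1, and each of its coefficients specializes correctly for large $n$.

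Now take any $n\ge0$ and write $F=V\,\mathcal D(x_0,\dots,x_{n+1})=\sum f_\gamma X^\gamma$. Put $w\cdot\gamma=w(\gamma-\rho)+\rho$. We claim:

1. $f_0=1$, and $f_\gamma=0$ unless $\gamma\in Q_+$;
2. $f_{s_i\cdot\gamma}=-f_\gamma$ for every vertex $i$ of $\Gamma(n)$;
3. $f_\gamma=0$ unless $(\gamma|\gamma)=2(\rho|\gamma)$.

The right side of (1.2) has these properties. So in any given degrees in $t$ they hold for $F$ when $n$ is large.

*Property 1.* By (2.1), a monomial of $s_{\pi,\sigma}$ in any number of variables has total degree $|\pi|-|\sigma|$, and its positive exponents have sum at most $|\pi|$. Now use (2.3) and (2.6).

*Property 2.* For a chain vertex, this follows from the symmetry of $\mathcal D(x_0,\dots,x_{n+1})$. For $j\in I'$, let $V'=\prod_{1\le a<b\le n}(1-x_b/x_a)$, so that

$$V/V'=(1-x_{n+1}/x_0)\prod_{a=1}^n(1-x_a/x_0)(1-x_{n+1}/x_a).$$

Expand this in elementary symmetric functions, and substitute $p_m\mapsto p_m+x_0^m+x_{n+1}^m$ in $\mathcal D$. We obtain

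$$F/V'=\sum_\xi F_\xi(x_1,\dots,x_n)X^\xi,$$

where $\xi$ ranges over the lattice spanned by $\epsilon_0,\epsilon_{n+1}$ and the $\tau_i$, and $F_\xi\in R$ is independent of $n$. The reflection $s_j$ fixes $\epsilon_1,\dots,\epsilon_n$, and the map $\xi\mapsto s_j\cdot\xi=s_j\xi+\alpha_j$ is independent of $n$. Property 2 thus says that $F_{s_j\cdot\xi}+F_\xi$ specializes to zero. This holds for large $n$, hence for all $n$ by Lemma 2.2.

*Property 3.* For $X^\gamma=t^kx^c$ with $\gamma$ in the root lattice,

$$(\gamma|\gamma)-2(\rho|\gamma)=\sum_a\bigl(c_a^2+(N-1-2a)c_a\bigr)+\phi_k(N),$$

where

$$\phi_k(N)=\sum_{i,j\in I'} k_ik_j(\tau_i|\tau_j)-\sum_{j\in I'} k_j\bigl((\alpha_j|\alpha_j)+(N-1)(g_j+g'_j)\bigr).$$

Let $\Omega$ multiply $x^c$ by $\sum_a(c_a^2+(N-1-2a)c_a)$, and let $\theta_a=x_a\partial/\partial x_a$. Since $\Omega V=0$, the product rule gives $\Omega(Vf)=V\,(H_1+H_2)f$, where

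$$H_1=\sum_{a<b}\frac{x_a+x_b}{x_a-x_b}(\theta_a-\theta_b),\qquad H_2=\sum_a\theta_a^2.$$

The derivation $H_1$ commutes with $x\mapsto x^{-1}$, and for $m>0$

$$H_1p_m=m\Bigl((N-m)p_m+\sum_{i=1}^{m-1}p_ip_{m-i}\Bigr).$$

Also $H_2p_m=m^2p_m$ and $\sum_a(\theta_ap_l)(\theta_ap_m)=lm\,p_{l+m}$, with $p_0=N$. Hence, if $f\in R$ is the coefficient of $t^k$ in $\mathcal D$, then $(H_1+H_2+\phi_k(N))f$ is the specialization of a fixed element of $R[N]$. It vanishes for large $N$, so Lemma 2.2 gives Property 3.

Finally, suppose $f_\gamma\ne0$. By Properties 1 and 2 we may take $\gamma$ of minimal height in $W\cdot\gamma\subset Q_+$. Since $s_i\cdot\gamma=\gamma+(1-\gamma(h_i))\alpha_i$ and $s_i\cdot\gamma\ne\gamma$, we get $\gamma(h_i)\le0$ for all $i$. Thus $(\gamma|\gamma)\le0$, and Property 3 forces $\gamma=0$. So $F$ is the right side of (1.2), and cancelling $V$ completes the proof. $\square$

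Let $0\ne\beta\in Q_+$ have depth $d_e$ along each $e\in E$, and number the vertices of the path replacing $e$ by $0,\dots,n_e$. Consider families $\mathbf c=(c^e)$ in which $c^e\in\mathbf Z^{n_e}$ has sum zero. Let $\beta(\mathbf n,\mathbf c)$ be obtained from $\beta(\mathbf n)$ by giving vertex $a$ of the path $e$ the coefficient $d_e-(c^e_1+\dots+c^e_a)$. Only interior vertices of the paths are affected.

**Proposition 2.7.** *There are integers $C_{\boldsymbol\pi,\boldsymbol\sigma}\ge0$, indexed by families of partitions with $|\pi_e|=|\sigma_e|\le d_e$, such that*

$$\sum_{\mathbf c}\operatorname{mult}\beta(\mathbf n,\mathbf c)\,x^{\mathbf c}=\sum_{\boldsymbol\pi,\boldsymbol\sigma}C_{\boldsymbol\pi,\boldsymbol\sigma}\prod_{e\in E}s_{\pi_e,\sigma_e}(x_{e,1},\dots,x_{e,n_e}) \tag{2.8}$$

*for all $\mathbf n\in\mathbf Z_{\ge1}^E$. For a single edge this also holds at $n=0$.*

*Proof.* First let $E$ be a single edge. If $\beta$ is supported on $\{u,v\}$, the left side is 1 for $d=1$ and 0 otherwise. In the remaining case we use Möbius inversion:

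$$\sum_{\alpha>0,\ k\ne0}(\operatorname{mult}\alpha)X^\alpha=-\sum_{m\ge1}\frac{\operatorname{M\ddot ob}(m)}m\log\psi_m(\mathcal D_n).$$

Here $\psi_m$ raises every variable to the $m$th power. It lifts to $R[[t]]$ by $p_l\mapsto p_{lm}$, so by Proposition 2.4 this series is the specialization of a fixed element of $R[[t]]$. Since

$$\beta(n,c)=\sum_{j\in I'} k_j\alpha_j+d(\epsilon_{n+1}-\epsilon_0)+\sum_{a=1}^nc_a\epsilon_a,$$

the left side of (2.8) is the coefficient of a fixed monomial in $t,x_0,x_{n+1}$. It therefore equals $U(x_1,\dots,x_n)$ for one $U\in R$ and all $n\ge0$.

Expand $U$ in the basis (2.1) and take $n$ large. The left side is the character of a finite-dimensional module over the subalgebra $\mathfrak{sl}_n$ of the interior vertices, and it is homogeneous of degree 0. So the coefficients are nonnegative integers, and $|\pi|=|\sigma|$ in every term. The highest weight of a term gives a positive root having $d-|\pi|$ as a coefficient. Hence $|\pi|\le d$.

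For general $E$, regard $\operatorname{mult}\beta(\mathbf n,\mathbf c)$ as a function of the pairs $(n_e,c^e)$. When all pairs but one are fixed, the single-edge case places it in a fixed finite-dimensional space of functions of the remaining pair. (It is zero if the fixed pairs create a negative coefficient.) Interpolating in one pair at a time shows that it lies in the tensor product of these spaces. This is (2.8). For large $\mathbf n$ the coefficients are multiplicities of irreducible $\prod_e\mathfrak{sl}_{n_e}$-modules, so they are nonnegative integers. $\square$

Let $f^\pi$ be the number of standard tableaux of shape $\pi$. For $\mathbf j=(j_e)$ with $0\le j_e\le d_e$, put

$$w_{\mathbf j}=\sum_{|\pi_e|=|\sigma_e|=j_e}C_{\boldsymbol\pi,\boldsymbol\sigma}\prod_e f^{\pi_e}f^{\sigma_e}. \tag{2.9}$$

Fix any $\mathbf n$ with all $n_e>2d_e+1$, and let $\beta^{\mathbf j}=\beta(\mathbf n,\mathbf c)$ with $c^e=(1^{j_e},0,\dots,0,(-1)^{j_e})$. Along the path $e$, its coefficients fall in unit steps from $d_e$ to $d_e-j_e$, stay there, and rise again to $d_e$.

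**Theorem 2.10.** *There is a polynomial $P_\beta$ with $\operatorname{mult}\beta(\mathbf n)=P_\beta(\mathbf n)$ for all $\mathbf n\in\mathbf Z_{\ge1}^E$, and for all $n\ge0$ when $E$ is a single edge. The weight multiplicities $\dim L(\lambda(\mathbf n))_{\mu(\mathbf n)}$ are polynomial in the same range. Moreover:*

(a) *$P_\beta$ is a sum, over the $\mathbf j$ with $w_{\mathbf j}>0$, of polynomials of the form $w_{\mathbf j}\prod_e n_e^{j_e}/j_e!$ plus a combination of proper divisors of $\prod_e n_e^{j_e}$.*

(b) *If $w_{\mathbf j}>0$, then $\beta^{\mathbf j}$ is a root.*

(c) *If $w_{\mathbf i}=0$ for all $\mathbf i\neq\mathbf j$ with $\mathbf i\ge\mathbf j$ coordinatewise, then $w_{\mathbf j}=\operatorname{mult}\beta^{\mathbf j}$.*

*Proof.* For monomial symmetric functions in $n\ge0$ variables, the constant term of $m_\pi(x)m_\sigma(x^{-1})$ is zero unless $\pi=\sigma$. In that case it is $n(n-1)\cdots(n-\ell(\pi)+1)$ divided by the factorials of the multiplicities of the parts of $\pi$.

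Let $|\pi|=|\sigma|=j$. The coefficient of $m_{(1^j)}$ in $s_\pi$ is $f^\pi$. By (2.1), the constant term of $s_{\pi,\sigma}$ is therefore a polynomial for all $n\ge0$, with leading term $f^\pi f^\sigma n^j/j!$. Taking constant terms in (2.8) proves polynomiality and (a). The assertion about weights follows from Lemma 1.3(a) and (1.4).

Again by (2.1), the weight $(1^i,0,\dots,0,(-1)^i)$ has multiplicity $f^\pi f^\sigma$ in $s_{\pi,\sigma}$ if $i=j$, and 0 if $i>j$. For $i<j$ and $n\ge2j$ its multiplicity is nonnegative. Comparing the corresponding coefficients in (2.8) gives (b) and (c). $\square$

## §3. Diagrams with legs

A *leg* is an infinite ray of simple edges attached at one vertex. In this section $\Sigma$ is a connected finite diagram with finitely many legs attached. A *vector* $\gamma=(k_i)$ on $\Sigma$ has positive coefficients and is eventually constant on each leg. That constant is the *depth* of the leg. Formula (1.1) defines $b_i=b_i(\gamma)$, and we call $\gamma$ *null* if all $b_i=0$.

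The following vectors are null. Arrows point to the shorter root.

$$
\begin{aligned}
A_\infty^\infty:&\quad \cdots - d - d - d-\cdots\\
B_\infty:&\quad d\Leftarrow d - d-\cdots\\
C_\infty:&\quad \tfrac d2\Rightarrow d - d-\cdots\\
D_\infty:&\quad d-d-\cdots,\ \text{with two vertices of coefficient $\tfrac d2$ joined to the first.}
\end{aligned}\tag{3.1}
$$

On each of these diagrams, let $z$ be a vector from (3.1) for the transposed matrix. Then every eventually constant $(k_j)$ satisfies

$$\sum_i z_i\sum_j a_{i,j}k_j=0. \tag{3.2}$$

To see this, truncate the legs far out and exchange the sums. A truncated edge $\{i,i'\}$ contributes the boundary term $k_iz_{i'}-z_ik_{i'}=0$.

**Lemma 3.3.** *Let $\gamma$ be a real vector on $\Sigma$. Let $J$ be the connected component of $\{i:b_i=0\}$ that contains the distant part of a given leg. Then one of the following holds.*

(i) *$J=\Sigma$, and $\gamma$ appears in (3.1).*

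(ii) *$J\neq\Sigma$ is a ray $1,2,\dots$ of type $A_\infty$, and for $i\in J$*

$$k_i=\sum_{l\ge1}\min(i,l)\,m_l,\qquad\text{where } m_l=\sum_{j\notin J}|a_{l,j}|k_j. \tag{3.4}$$

*Proof.* Let $S\subset J$ be finite and connected. For $i\in S$ we have $\sum_{j\in S}a_{i,j}k_j=\sum_{j\notin S}|a_{i,j}|k_j\ge0$, with strict inequality somewhere. By (F2), $S$ has finite type. The classification of finite types shows that $J$ is $A_\infty$ or a diagram in (3.1).

For $l\in J$ we have $\sum_{j\in J}a_{l,j}k_j=m_l\ge0$. If $J$ is in (3.1), then (3.2) forces all $m_l=0$. Hence $J=\Sigma$, and solving the equations $b_i=0$ gives (i). If $J$ is $A_\infty$, put $k_0=0$. The differences $k_i-k_{i-1}$ eventually vanish, so $k_i-k_{i-1}=\sum_{l\ge i}m_l$. This gives (3.4), and $J\ne\Sigma$ because $k_1>0$. $\square$

Now let $\gamma$ be integral. On each leg, of depth $d$ say, choose $d$ distinct edges in the constant part. Lower the coefficients by one each time a chosen edge is crossed in the outward direction. The resulting finitely supported vector is a *closure* of $\gamma$.

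A reflection at a leg vertex exchanges the differences across its two edges, so all closures are conjugate. Let $M(\gamma)$ be their common root multiplicity.

**Proposition 3.5.** *Suppose that an integral vector $\gamma$ satisfies:*

(A) *$b_i\ge0$ whenever $k_i\ge2$;*

(B) *some vertex has $b_i\ne0$ or $k_i=1$.*

*Then $M(\gamma)>0$.*

*Proof.* We use induction on the sum of the depths.

Suppose all depths are 1. A closure then has connected support and satisfies (A). Any such element of $Q_+$ is a root, by induction on its height. Indeed, if it is not simple and (F1) does not apply, some vertex has $k_i=1$ and $b_i<0$. By (1.1), $b_i=-1$, and $i$ has a unique neighbor in the support, of coefficient 1. Then $s_i$ removes $i$ from the support and preserves connectedness and (A).

Now suppose that some leg has depth $d\ge2$, and apply Lemma 3.3 to it. In case (i), condition (B) forces $d=2$ and type $C_\infty$ or $D_\infty$. A closure is then $(1,2,\dots,2,1)$ in type $C$ or $(1,1,2,\dots,2,1)$ in type $D$, and these are roots.

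In case (ii), put $\gamma'=\gamma-\sum_{i\in J}\alpha_i$. Take a closure of $\gamma$ with all chosen edges far out, and let $\{p,p+1\}$ be the first chosen edge in $J$. The reflections $s_p,s_{p-1},\dots,s_1$, applied in this order, each lower one coefficient by 1. The result is a closure of $\gamma'$. Thus $M(\gamma')=M(\gamma)$, and the depth of the leg has dropped to $d-1$. Moreover,

$$b_1(\gamma')=1,\qquad b_i(\gamma')=0\ \ (i\in J,\ i\ge2),\qquad b_j(\gamma')=b_j-\sum_{i\in J}|a_{j,i}|\ \ (j\notin J).$$

If $k_1\ge2$, then $\gamma'$ is positive and satisfies (B) at vertex 1. If $k_1=1$, then (3.4) gives $m_d=1$, all other $m_l=0$, and $k_i=\min(i,d)$. So vertex 1 is a leaf of $\Sigma$, and we discard it. Then $\gamma'$ is positive and satisfies (B), since its coefficient at vertex 2 is 1. If $\gamma'$ also satisfies (A), the induction hypothesis applies.

Otherwise, some $j\notin J$ has $k:=k_j\ge2$ and $b_j(\gamma')<0$. This vertex is adjacent to $J$, so $b_j\ge1$. Hence $c:=\sum_{i\in J}|a_{j,i}|\ge2$. With $y=\sum_{l\notin J,\ l\ne j}|a_{j,l}|k_l$, we have

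$$b_j(\gamma')=-2k+\sum_{i\in J}|a_{j,i}|(k_i-1)+y<0. \tag{3.6}$$

By (3.4), each neighbor $i\in J$ of $j$ has $k_i\ge i|a_{i,j}|k$. If one of them had $k_i\ge2k$, the sum over $J$ in (3.6) would be at least $(2k-1)+(k-1)\ge2k$, which is impossible. So vertex 1 is the only neighbor of $j$ in $J$, and $a_{1,j}=-1$.

Now (3.6) forces $k_1=k$. Since $k_1=\sum m_l$, no vertex outside $J$ other than $j$ is adjacent to $J$. Furthermore,

$$b_j(\gamma')=(c-2)(k-1)+y-2.$$

This is at least $-1$ if $c\ge3$. If $c=2$, it equals $b_j-2\ge-1$. Therefore $b_j(\gamma')=-1$ and $y\le1$.

Put $\gamma''=s_j\gamma'=\gamma'-\alpha_j$. This vector is positive, with $b_j(\gamma'')=1$ and $b_1(\gamma'')=0$. Any other neighbor of $j$ has coefficient 1, because $y\le1$. So $\gamma''$ satisfies (A) and (B), and $M(\gamma)=M(\gamma'')>0$ by induction. $\square$

## §4. Weights without a depth

We next show that the depth hypothesis cannot be weakened.

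**Lemma 4.1.** *If $\mu$ is a dominant weight of $L(\lambda)$ and $\xi-\mu\in Q_+$, then $\dim L(\lambda)_\xi\le\dim L(\lambda)_\mu$.*

*Proof.* We may assume that $\xi\ne\mu$ is a weight. If $\xi(h_i)>0$ for some $i$ in the support of $\xi-\mu$, then $f_i$ is injective on $L(\lambda)_\xi$, and we conclude by induction on the height of $\xi-\mu$.

Suppose there is no such $i$. Let $\gamma$ be the part of $\xi-\mu$ on a connected component $S$ of its support. By (F1), $W\gamma$ consists of positive imaginary roots, so $S$ is not of finite type. Since $\xi$ is conjugate to a dominant weight, $(\xi|\gamma)\ge0$. Hence $\xi$ vanishes on $S$.

Write $\xi=\lambda-\sum l_j\alpha_j$. For $i\in S$,

$$\sum_{j\in S}a_{i,j}l_j=\lambda(h_i)+\sum_{j\notin S}|a_{i,j}|l_j\ge0.$$

By (F2), both sides vanish. So $S$ is a component of the support of $\lambda-\mu$ on which $\lambda$ vanishes. This contradicts the connectedness of the support of the root $\alpha_*+\lambda-\mu$. $\square$

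**Theorem 4.2.** *Fix $\Gamma$, a simple edge $e=\{u,v\}$, a dominant integral weight $\lambda$, and integers $b_i\ge0$ $(i\in I)$. There is $c>1$ with the following property for all large $n$. Let $\mu=\lambda(n)-\sum k_i\alpha_i$ be a weight of $L(\lambda(n))$ with labels $b_i$ on $I$ and 0 on the new vertices. If $k_u\ne k_v$, then its multiplicity is at least $c^n$.*

*Proof.* It suffices to show that every sequence of such weights with $n\to\infty$ has a subsequence satisfying an exponential lower bound. The coefficients $k_0,\dots,k_n$ form an arithmetic progression. By symmetry we may assume that its difference is $s\ge1$. Then $k_i\ge i$ and $s\le k_v/n$.

Let $Y$ be the component containing $v$ after $e$ is deleted from $\Gamma$. Adjacent vertices $i,j\in Y$ satisfy $2k_i\ge k_j-b_i$. So, on a subsequence, $k_i/k_v$ tends to a positive limit $q_i$ for each $i\in Y$. Attach a leg at each end of $e$ that lies in $Y$, and extend $q$ constantly along it. Since the labels are fixed and $s/k_v\to0$, the vector $q$ is null. By Lemma 3.3 it appears in (3.1).

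In type $A_\infty^\infty$, the diagram $\Gamma(n)$ is a cycle. The successive differences of the $k_i$ around it equal $s$ on $n$ edges, and are at least $s-O(1)$ on the boundedly many others. They cannot sum to zero for large $n$, so this case does not occur.

Hence the vertices $1,\dots,n-1$ and $Y$ form a diagram $B_r$, $C_r$ or $D_r$. Restrict weights to it and use the standard basis $\eta_1,\dots,\eta_r$, with $\alpha_a=\eta_a-\eta_{a+1}$. In type $D$, number the last two vertices so that the last coordinate of $\lambda(n)$ is nonnegative. The first $n$ coordinates of $\lambda(n)$ are equal, and they exceed those of $\mu$ by $s$. So the number $t$ of coordinates of $\lambda(n)$ that are at least 1 satisfies $t\ge n$. With $\omega=\eta_1+\dots+\eta_t$, the restricted weight $\lambda(n)-\omega$ is dominant.

Let $p=\lfloor c'n\rfloor$ and $\gamma=\eta_{t-2p+1}+\dots+\eta_t$, where $0<c'\leq1/4$ is fixed. Then $\gamma\in Q_+$ has coefficients at most $2p$ and is supported on vertices numbered above $n/2$. There the $k_i$ are bounded below by a positive multiple of $n$. So for small $c'$ we have $\lambda(n)-\gamma-\mu\in Q_+$, and

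$$\dim L(\lambda(n))_\mu\ \ge\ \dim L(\lambda(n))_{\lambda(n)-\gamma}\ \ge\ \dim L(\omega)_{\omega-\gamma}.$$

The first inequality is Lemma 4.1. The second takes place in the classical subalgebra and follows from the presentation $L(\nu)=U(\mathfrak n_-)/\sum_i U(\mathfrak n_-)f_i^{\nu(h_i)+1}$.

Put $m=r-t+2p$. The realization of $L(\omega)$ in the $t$th exterior power of the natural module shows that the last multiplicity is $\binom mp$ in type $B$, at least $\frac12\binom mp$ in type $D$, and $\binom mp-\binom m{p-1}$ in type $C$. For $p\geq 1$ each is at least $\frac1{p+1}\binom{2p}p$, which grows exponentially in $n$. $\square$

## §5. The multiplicity polynomials

Let $\beta\in Q_+$ have connected support and all $b_i(\beta)\ge0$. Every positive imaginary root is conjugate to such a vector [K, Theorem 5.4]. We replace $\Gamma$ by the support of $\beta$. If all $b_i(\beta)$ vanish there, then $\beta$ is a multiple of the null root of an affine algebra, and its multiplicity is known [K, Corollaries 7.4 and 8.3]. So we assume that some $b_i(\beta)>0$.

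Let $E$ be a nonempty set of simple edges along which $\beta$ has depths $d_e$. Deleting them cuts $\Gamma$ into connected *pieces*. For a piece $Y$, attach a leg at each end of a deleted edge lying in $Y$, and extend $\beta|_Y$ constantly along the legs. This gives a vector $\gamma_Y$ with $b_i(\gamma_Y)=b_i(\beta)$ on $Y$ and $b_i(\gamma_Y)=0$ elsewhere. Put $M_Y=M(\gamma_Y)$. Concretely, $M_Y$ is the root multiplicity of $\beta|_Y$ with a path of coefficients $d_e-1,\dots,2,1$ attached at each such end.

Call $Y$ *null* if $\gamma_Y$ is null. By Lemma 3.3 there are two kinds of null piece.

In type $A_\infty^\infty$, the piece is a path between two edges $e,f\in E$, which are distinct because some piece is not null. Then $\Gamma(\mathbf n)$ and $\beta(\mathbf n)$ depend on $n_e,n_f$ only through $n_e+n_f$, and $f$ can be dropped from $E$ without loss. We call $E$ *reduced* if no such piece occurs.

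In types $B_\infty$, $C_\infty$ and $D_\infty$, the piece meets exactly one edge of $E$, which we call a *tail edge*. The other end of a tail edge lies in a piece that is not null.

Let $E$ be reduced. Let $G$ be the connected graph whose vertices are the non-null pieces and whose edges are the non-tail edges of $E$. Loops and multiple edges are allowed. Put $\bar d_e=\lfloor d_e/2\rfloor$ for a tail edge and $\bar d_e=d_e$ otherwise. Our main result is the following.

**Theorem 5.1.** *With these assumptions, $M_Y\geq1$ for every vertex $Y$ of $G$. The polynomial $P_\beta$, which equals $\operatorname{mult}\beta(\mathbf n)$ for all $\mathbf n\in\mathbf Z^E_{\ge1}$, has total degree*

$$\sum_{e\in E}\bar d_e-|V(G)|+1.$$

*Its homogeneous part of highest degree is*

$$\prod_{Y\in V(G)}M_Y\ \cdot\ \prod_{e\in E}\frac{n_e^{\bar d_e}}{\bar d_e!}\ \cdot\ \sum_{T}\ \prod_{e\in T}\frac{d_e}{n_e}, \tag{5.2}$$

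*where $T$ runs over the spanning trees of $G$. Every monomial of $P_\beta$ divides a monomial of (5.2). In particular, the degree in $n_e$ is $\lfloor d_e/2\rfloor$ for a tail edge, $d_e-1$ for a bridge of $G$, and $d_e$ for every other edge.*

*Proof.* Proposition 3.5 gives $M_Y\ge1$.

Let $\mathcal S$ be the set of $\mathbf j$ with $0\le j_e\le\bar d_e$ such that the edges of $G$ with $j_e<d_e$ connect all vertices of $G$. Its maximal elements correspond to the spanning trees $T$: the element $\mathbf j^T$ has $j_e=d_e-1$ for $e\in T$ and $j_e=\bar d_e$ otherwise. We prove two claims:

1. If $\beta^{\mathbf j}$ is a root, then $\mathbf j\in\mathcal S$.
2. For every spanning tree $T$, we have $\operatorname{mult}\beta^{\mathbf j^T}=\prod_YM_Y$.

By Theorem 2.10(b), the first claim gives $w_{\mathbf j}=0$ outside $\mathcal S$. By Theorem 2.10(c), the second then gives $w_{\mathbf j^T}=\prod_YM_Y$. All the assertions follow from Theorem 2.10(a).

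We first simplify $\beta^{\mathbf j}$ along a tail edge $e$. Write $n,d,j$ for $n_e,d_e,j_e$, and number the path toward the null piece. Its interior vertices and the null piece form a diagram $B_r$, $C_r$ or $D_r$, with standard basis $\eta_a$. We have

$$\beta^{\mathbf j}=\beta'-(\eta_1+\dots+\eta_j)+(\eta_{n-j+1}+\dots+\eta_n),$$

where $\beta'$ is $\beta^{\mathbf j}$ with $j_e$ replaced by 0. All labels of $\beta'$ on this classical diagram vanish, so its Weyl group fixes $\beta'$. Since $n>2j$, an element of that group takes $\beta^{\mathbf j}$ to

$$\beta'-(\eta_1+\dots+\eta_{2j}).$$

The new coefficients along the path fall from $d$ to $d-2j$ and stay there. On the null piece they are those of $(1-2j/d)\beta$. Nothing else changes. We perform this operation on every tail edge.

Suppose that $\beta^{\mathbf j}$ is a root. Its conjugate has positive coefficients on the non-null pieces, so it has no negative coefficient. Thus $2j_e\le d_e$ for tail edges. The path replacing an edge $e$ of $G$ contains a zero coefficient exactly when $j_e=d_e$. Connectedness of the support now gives the first claim.

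For the second claim take $\mathbf j=\mathbf j^T$. After the conjugation, the support contains each non-null piece with all its descending paths $d_e-1,\dots,1$. For each $e\in T$, two of these parts are joined by a path of coefficients 1. The other edges of $G$ give no connection. At a tail edge of even depth nothing further remains. At a tail edge of odd depth, necessarily of type $B$, there remains a string of type $B$ with all coefficients 1.

Since $T$ is a tree, Lemma 1.3(b) separates all these parts. A string of 1's of type $A$ or $B$ is a root of multiplicity 1. The multiplicity is therefore $\prod_YM_Y$. $\square$

By (1.5), Theorem 5.1 applies to $\alpha_*+\lambda-\mu$ for every dominant weight $\mu\ne\lambda$ of $L(\lambda)$. It thus gives the exact multidegree and the leading form of the polynomials in [W] for dominant weights. We spell out the case of one edge.

**Theorem 5.3.** *Let $\mu=\lambda-\beta$ be a dominant weight of $L(\lambda)$, where $\beta$ has depth $d\ge1$ along a simple edge $e$. Then $\dim L(\lambda(n))_{\mu(n)}$ is given by one polynomial for all $n\ge0$. Let $S$ be the support of $\beta$ with the edge $e$ deleted. There is at most one component $Y$ of $S$ on which $\lambda$ vanishes, and the leading term is:*

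(a) *$M_0\,n^d/d!$, if there is no such component;*

(b) *$M_0M_Y\,n^{d-1}/(d-1)!$, if $Y$ exists and $\mu$ does not vanish on it;*

(c) *$M_0\,n^{\lfloor d/2\rfloor}/\lfloor d/2\rfloor!$, if $Y$ exists and $\mu$ vanishes on it.*

*Here $M_Y$ in (b) and $M_0=\dim L(\lambda)_{\lambda-\beta_0}$ are positive integers. The vector $\beta_0$ and its diagram are obtained from $S$ by discarding $Y$, if present, and attaching a path with coefficients $d-1,\dots,1$ at each remaining end of $e$. The labels of $\lambda$ on these paths are zero.*

*Proof.* Polynomiality is Theorem 2.10. Apply Theorem 5.1 to $\alpha_*+\beta$ with $E=\{e\}$. There are at most two pieces. The piece containing $*$ is not null, and its constant is $M_0$ by Lemma 1.3(a). A second piece is precisely a component $Y$ of $S$ on which $\lambda$ vanishes. It has one leg, so $E$ is reduced, and by (1.5) it is null exactly when $\mu$ vanishes on it. In the three cases, $e$ is respectively a loop of $G$, a bridge of $G$, and a tail edge. $\square$

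**Corollary 5.4.** *In Theorem 5.3, suppose that the diagrams $\Gamma(n)$, $n\geq1$, belong to a classical affine family. For $A_r^{(1)}$ the degree is $d$. For $B_r^{(1)}$, $C_r^{(1)}$, $D_r^{(1)}$, $A_{2r}^{(2)}$, $A_{2r-1}^{(2)}$ and $D_{r+1}^{(2)}$, the degree is $d$ if $\lambda$ has a nonzero label on each side of $e$, and $\lfloor d/2\rfloor$ otherwise.*

*Proof.* Suppose $Y$ exists. With its leg it has type $A_\infty$, $B_\infty$, $C_\infty$ or $D_\infty$, and all $b_i(\gamma_Y)\ge0$. In type $A_\infty$ the sequence $0,k_1,k_2,\dots$ would be convex and eventually constant with $k_1>0$, which is impossible. This settles $A_r^{(1)}$.

In the other three types, $Y$ is an entire side of the diagram, and it is null by (3.2). Conversely, if $\lambda$ vanishes on one side, then $Y$ exists. $\square$

**Example 5.5.** The table gives the leading term of the multiplicity of $\lambda-k\delta$ in $L(\lambda)$ for $k\geq1$. Here $\mathrm{Cat}_k=\frac1{k+1}\binom{2k}k$.

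| type | $\lambda$ | depth | case | leading term |
|---|---|---|---|---|
| $A_r^{(1)}$ | $\Lambda_0+\Lambda_r$ | $k$ | (a) | $\mathrm{Cat}_{k+1}\,r^k/k!$ |
| $C_r^{(1)}$ | $\Lambda_0$ | $2k$ | (c) | $\mathrm{Cat}_{k}\,r^k/k!$ |
| $D_r^{(1)}$ | $\Lambda_0$ | $2k$ | (c) | $r^k/k!$ |
| $D_r^{(1)}$ | $\Lambda_0+\Lambda_r$ | $2k$ | (a) | $r^{2k}/(2k)!$ |
| $D_{r+1}^{(2)}$ | $\Lambda_0$ | $k$ | (c) | $r^{\lfloor k/2\rfloor}/\lfloor k/2\rfloor!$ |

In the first row $M_0=f^{(2^k,1)}$. The resulting coefficients $2,\frac52,\frac73,\frac74,\frac{11}{10}$ for $k=1,\dots,5$ agree with the first table of [BKLMS, Example 3.17]. In the second row $M_0$ is the zero weight multiplicity of the last fundamental module of $C_{2k}$. In the other rows $M_0=1$, because spin modules have one-dimensional weight spaces.

**Example 5.6.** For $A_r^{(1)}$, suppose that $\lambda-\mu$ has a depth and that $\lambda$ and $\mu$ vanish at the vertices $p,\dots,r-q$, where $p,q\ge1$ and $p+q\ge3$. Then $n=r-p-q+2$, so the polynomial is valid for all $r\ge p+q-2$, whatever the level and the depth. In the smallest rank the labels at the two ends of the chain are added. For instance, the polynomials of [BKLMS] for $\Lambda_2+\Lambda_r-k\delta$ in $L(\Lambda_0+\Lambda_1)$ remain valid at $r=2$. There they give the multiplicities $2,7,22,56,136$ of $2\Lambda_2-k\delta$ for $k=1,\dots,5$.

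**Example 5.7.** Let $v$ be joined by simple edges to $u$ and to three further vertices. Let $\lambda=2\Lambda_u$, and let $\beta$ have coefficient 2 at $u,v$ and 1 elsewhere. Stretching $\{u,v\}$ gives indefinite diagrams for $n\ge2$. Here $d=2$ and case (b) applies. We have $M_0=1$ and $M_Y=4$, the multiplicity of $\delta$ in $D_4^{(1)}$.

At $n=0$ the multiplicity is that of the highest root $\theta$ in the $D_4$-module $L(2\theta)$, which is 5. The multiplicity is therefore $4n+5$ for every $n\ge0$.

## References

[BK] G. Benkart, S. N. Kass, Weight multiplicities for affine Kac-Moody algebras, in *Modern Trends in Lie Theory*, Queen's Papers in Pure and Applied Math. **94** (1994), 1-12.

[BKLMS] G. Benkart, S.-J. Kang, H. Lee, K. C. Misra, D.-U. Shin, The polynomial behavior of weight multiplicities for the affine Kac-Moody algebras $A_r^{(1)}$, arXiv:math/9809026.

[BKLS] G. Benkart, S.-J. Kang, H. Lee, D.-U. Shin, The polynomial behavior of weight multiplicities for classical simple Lie algebras and classical affine Kac-Moody algebras, Contemp. Math. **248** (1999), 1-29.

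[BKM] G. Benkart, S.-J. Kang, K. C. Misra, Weight multiplicity polynomials for affine Kac-Moody algebras of type $A_r^{(1)}$, Compositio Math. **104** (1996), 153-187.

[FF] A. J. Feingold, I. B. Frenkel, A hyperbolic Kac-Moody algebra and the theory of Siegel modular forms of genus 2, Math. Ann. **263** (1983), 87-144.

[K] V. G. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge Univ. Press, 1990.

[Ko] K. Koike, On the decomposition of tensor products of the representations of the classical groups: by means of the universal characters, Adv. Math. **74** (1989), 57-86.

[KO] J.-H. Kwon, Y.-T. Oh, Weight multiplicities for affine Lie algebras of type $A_r^{(1)}$ and Kostka numbers, J. Algebra **299** (2006), 226-244.

[M] I. Motorin, Kac-Moody algebras in Deligne's category, arXiv:2406.13841.

[P] A. Pakharev, Weyl-Kac character formula for affine Lie algebra in Deligne's category, arXiv:1906.02902.

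[W] B. Webster, Stabilization phenomena in Kac-Moody algebras and quiver varieties, arXiv:math/0505619.
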